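\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{float}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\newcommand{\mg}[1]{\mathcal{M}_{#1}}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\X}{\mathfrak X}
\newcommand{\QQ}{\mathfrak Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ext}{{\textstyle\bigwedge}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
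\newtheorem{observation}[theorem]{Observation}

\title{The integral Chow ring of $\mg{1,n}$ beyond ten markings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a finite field and for every $n\geq5$, we determine the integral Chow ring of $\mg{1,n}$ through
degree two and bound its torsion in higher degrees, from above and below, by Hecke eigenvalues of cusp
forms. The upper bound comes from a structure theorem with coefficients in $\Z[1/6]$ that holds over every field.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Contents}
Bishop \cite{Bis23} proved that $\CH(\mg{1,n})=\Z[\lambda_1]/(12\lambda_1,\lambda_1^2)$ for
$5\leq n\leq10$, in characteristic different from 2 and 3. We describe what becomes of this formula for
arbitrary $n$. For a prime power $q=p^m$ and $0\leq i<w$, put
$$
D^i_w(q)=\prod_f\left(q^i+q^{w-1-i}-\alpha_f^m-\beta_f^m\right).
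$$
Here $f$ runs over the normalized cuspidal eigenforms of weight $w$ for $\SL_2(\Z)$, and $\alpha_f,\beta_f$
are the roots of $X^2-a_p(f)X+p^{w-1}$. Deligne's bound \cite{Del74} shows that $D^i_w(q)$ is a positive
integer. It equals $1$ for $w<12$.

\begin{theorem}\label{main}
Let $n\geq5$, and let $k$ be an algebraic extension of $\F_p$, where $p$ is any prime.
\begin{enumerate}[label=(\alph*)]
\item We have $\CH(\mg{1,n})=\Z[\lambda_1]/(12\lambda_1,\lambda_1^2)\oplus I$, where $I$ is a torsion
ideal concentrated in degrees $3,\dots,n-1$.
\item If $k=\F_q$, the degree $i$ part of $I$ is killed by a power of $6$ times the least common multiple of
the $D^i_w(q)$ with $i+2\leq w\leq n+1$.
\item Let $k=\F_q$ and $12\leq w=2i\leq n+1$. Let $\ell\geq w-1$ be a prime not dividing $q(q^{i-1}-1)$. Then
$\CH^i(\mg{1,n})$ surjects onto $\binom{n-1}{w-2}$ copies of a group whose order is the $\ell$-part of
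$D^i_w(q)$. For $w=12$ this group is cyclic.
\end{enumerate}
\end{theorem}

For example, take $k=\F_p$ and $11\leq n\leq14$. At every prime $\ell\geq11$ not dividing $p(p^5-1)$, the
exponent of $\CH^6(\mg{1,n})$ has the same $\ell$-part as $p^5+p^6-\tau(p)$, where $\tau$ is Ramanujan's
function. Over $\F_5$ there is an element of order $29$ in $\CH^6(\mg{1,n})$ for every $n\geq11$, so
Bishop's formula holds there precisely for $5\leq n\leq10$.

The upper bound is a consequence of our second result.

\begin{theorem}\label{structure}
Let $k$ be any field. There are graded groups $N_w$, independent of $n$, such that for all $n\geq1$
$$
\CH(\mg{1,n})[1/6]=\Z[1/6]\oplus\bigoplus_{w=3}^{n+1}N_w^{\oplus\binom{n-1}{w-2}}.
$$
Isogenies make $N_w$ a module over the Hecke algebra of cusp forms of weight $w$ for $\SL_2(\Z)$ with
coefficients in $\Z[1/6]$. In particular $N_w=0$ if $w<12$, if $w=14$, or if $w$ is odd.
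\end{theorem}

These results stop short of a presentation of the ring. We do not prove that $I$ is finite over $\F_q$, or
that it vanishes in degrees $3$, $4$ and $5$, although we expect both. We also do not determine the power of
$6$ in (b).

Section \ref{powers} constructs the groups $N_w$ and studies cycles near the cusp. Section \ref{jets} is a
local computation on the cone over a plane cubic. Section \ref{global} turns that computation into relations
among isogenies and proves the two theorems.

\subsection{History}
Belorousski \cite{Bel98} found the rational Chow ring of $\mg{1,n}$ for $n\leq10$. The table lists the
integral results. See \cite{BDL25} for the compactifications with $n\leq6$, and \cite{FV20} for Picard groups.

\begin{figure}[H]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{| c | c | c |}
\hline
markings & result & reference\\
\hline
$n=1$ & presentation & \cite{EG98}\\
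\hline
$n=2$ & presentation & \cite{Inc21}\\
\hline
$3\leq n\leq10$ & presentation & \cite{Bis23}\\
\hline
$n\geq11$, over $\F_q$ & degrees $\leq2$, bounds on the torsion & Theorem \ref{main}\\
\hline
\end{tabular}
\caption{Results on the integral Chow ring of $\mg{1,n}$.}
\end{center}
\end{figure}

The computations for $n\leq10$ use rational parametrizations. At $n=11$ the cusp form of weight $12$ rules
these out, and over $\mathbb C$ it makes the Chow groups infinite-dimensional \cite{Lar26}. Beilinson's
conjectures predict much smaller groups over small fields; see \cite{CKPPPS26}.

The closest precedent we know for Theorem \ref{structure} is work of Du \cite{Du26}. Du obtains relations among
graphs of isogenies from Kummer surfaces, and uses them to prove the modularity of Heegner cycles in Chow
groups with complex coefficients and to control the Hecke action on those cycles. Related modularity
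conjectures in Chow groups are formulated in \cite{Obe26}. Our concern is with arbitrary cycles and with their
torsion.

Several of our tools are borrowed. Sections \ref{jets} and \ref{relations} adapt the idea of quasimap
wall-crossing \cite{CFK20, Zho22}, and the series appearing there is Givental's $I$-function \cite{Giv96}. We
prove the form we need directly. Killing Chow groups with Frobenius is Soul\'e's method \cite{Sou84}. Detecting
complex multiplication cycles over finite fields by their \'etale classes goes back to Schoen \cite{Sch95, Sch99}.

\subsection{The boundary problem}
A correspondence that is rationally trivial on a non-proper space need not act trivially on Chow groups. After
compactifying, it leaves an error term on the boundary. For powers of the universal elliptic curve one usually
removes this term with an alternating projector \cite{Sch90, CF06}. That divides by a factorial, and so
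loses the torsion at all primes up to about $n$.

We avoid the projector. Proposition \ref{cusp} shows, with only $6$ inverted, that every class can be corrected
by a tautological one so that it does not meet the error term.

\subsection{Conventions}
The base field $k$ is arbitrary unless specified, and Chow groups of stacks are those of \cite{EG98}. We write
$\Lambda=\Z[1/6]$ and $A(-)=\CH(-)\otimes\Lambda$. Throughout, $w=r+2$.

We use two covers of $\mg{1,1}$. The first is the scheme $B\subset\mathbb A^5$ of smooth Weierstrass equations.
It is a torsor under an extension of $\mathbb G_m$ by a split unipotent group, and pulling back to it divides
Chow groups by $\lambda_1$. Since $12\lambda_1=0$, this does not change $A(-)$. The second is the modular curve
$Y$ of full level $N$, where $N=3$, or $N=4$ in characteristic three. It is Galois with group $\GL_2(\Z/N)$,
whose order is a unit in $\Lambda$.

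\section{The powers of the universal curve}\label{powers}
Let $\E^r$ be the $r$-fold fiber power of the universal elliptic curve, with coordinates $x_1,\dots,x_r$, and
put $x_0=0$. Then $\mg{1,r+1}$ is the complement of the divisors $\Delta_{ab}=\{x_a=x_b\}$, $0\leq a<b\leq r$.
Each $\Delta_{ab}$ is a retract of $\E^r$, so excision gives
\begin{equation}\label{excision}
\CH(\mg{1,r+1})=\CH(\E^r)/(\Delta_{ab}).
\end{equation}

\subsection{The decomposition}
\begin{lemma}\label{pic}
The group $\Pic(\E^r)$ is the direct sum of $(\Z/12)\lambda_1$ and the free group on the $\Delta_{ab}$. Hence
$\Pic(\mg{1,r+1})=\Z/12$.
\end{lemma}

\begin{proof}
The case $r=0$ is \cite{FO10}, and the zero section shows that $\lambda_1$ has order $12$ on $\E^r$. The
$\Delta_{ab}$ are independent in the N\'eron--Severi group of a fiber. To see that these classes generate, we
may assume $r=2$ by the theorem of the cube. Two distinct points of $\mathbb A^2$ impose independent conditions
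on a Weierstrass equation. So $\mg{1,3}\times_{\mg{1,1}}B$ is open in an affine bundle over an open subset of
$\mathbb A^4$, and $\lambda_1$ generates $\Pic(\mg{1,3})$.
\end{proof}

Put $o(x)=[x=0]$ and $P(x,y)=[x=y]-o(x)-o(y)$. In $A(\E^2)$, the class $-P$ is that of the Poincar\'e bundle.
Thus $P$ is bilinear, $P(\phi x,y)=P(x,\hat\phi y)$ for every isogeny $\phi$, and $o(x)^2=o(x)P(x,y)=0$.

The three terms of $[x=y]=o(x)+P(x,y)+o(y)$ are orthogonal idempotent correspondences over $\mg{1,1}$. The first
projects onto the classes pulled back from the base, and the last onto the multiples of $o$. By bilinearity the
middle one is $\frac12(1-[-1]^*)$.

\begin{definition}
Let $H_r\subseteq A(\E^r)$ consist of the classes that are odd in each variable. For a set $J$ of indices, let
$H_J$ be the copy of $H_{|J|}$ in the variables indexed by $J$. Set
$$
N_{r+2}=H_r\Big/\sum_{1\leq a<b\leq r}P(x_a,x_b)\,H_{\{1,\dots,r\}\setminus\{a,b\}}.
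$$
\end{definition}

\begin{proposition}\label{decomposition}
We have $A(\mg{1,n})=\bigoplus_{J\subseteq\{1,\dots,n-1\}}N_{|J|+2}$, and $N_2=\Lambda$.
\end{proposition}

\begin{proof}
Applying the idempotents in each variable identifies $A(\E^{n-1})/(o(x_a))$ with $\bigoplus_JH_J$. By
\eqref{excision} it remains to divide by the products $P(x_a,x_b)\gamma$ with $\gamma\in H_J$. If $a\in J$, this
product is even in $x_a$ and vanishes on $x_a=0$, so it is a multiple of $o(x_a)$. The same applies to $b$. The
products with $a,b\notin J$ are the relations in the definition. Finally, $N_2=A(B)=\Lambda$.
\end{proof}

\subsection{Hecke operators}
Let $\HH_d$ be the stack of isogenies $\phi:C\to E$ of degree $d\geq1$. Both of its projections to $\mg{1,1}$ are
finite and flat, even over $\Z$ \cite[Ch.~6]{KM85}.

\begin{definition}
For $\gamma\in H_r$, the class $T_d\gamma\in H_r$ is obtained by pulling $\gamma$ back along $\phi^r:C^r\to E^r$
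over $\HH_d$, and pushing forward along the map $C^r\to\E^r$ that forgets $\phi$.
\end{definition}

Since $P(\phi x,\phi x')=dP(x,x')$, the operator $T_d$ descends to $N_w$. On $H_r$ we have
\begin{equation}\label{hecke}
T_dT_{d'}=\sum_{c\mid(d,d')}c^{\,w-1}T_{dd'/c^2}.
\end{equation}
Indeed, composition of isogenies pushes $[\HH_d\times_{\mg{1,1}}\HH_{d'}]$ to $\sum_cc\,[c\cdot\HH_{dd'/c^2}]$.
This is the classical count of sublattices in characteristic zero, and it follows in general by flatness. By
bilinearity of $P$, multiplication by $c$ acts on $H_r$ as $c^r$.

\subsection{Extending classes over the cusp}
Assume here that $k$ contains the $N$-th roots of unity. The universal curve $E_Y$ extends to a regular surface
$\overline E\to\overline Y$ with an $N$-gon over each cusp. Let $X$ be the normalization of the closure of
$E_Y^r$ in a fiber power of $\overline E$, embedded by $(x_a-x_b)_{0\leq a<b\leq r}$. It is projective, and
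$\GL_2(\Z/N)$ acts on it, permuting the cusps transitively. The element $-1$ acts as inversion on the fibers.

Let $m_1,\dots,m_r$ be the coordinates on $\mathbb R^r$, and put $m_0=0$. The hyperplanes $m_a-m_b\in\Z$ define a
unimodular triangulation. By Tate uniformization, $X$ is given near each cusp by Mumford's construction
\cite{Mum72} for this triangulation and the lattice $\Gamma=N\Z^r$. So $X$ is smooth, and the strata $D_\sigma$ of
a cuspidal fiber are smooth projective toric varieties, indexed by the simplices $\sigma$ modulo $\Gamma$. As
$N\geq3$, these form a simplicial complex.

The following proof is an integral version of a comparison familiar from \cite{BGS95, IKMZ19}.

\begin{proposition}\label{cusp}
Let $\gamma\in A^i(\E^r)$ with $i\geq1$. There is a homogeneous polynomial $\gamma'$ of degree $i$ in the
$\Delta_{ab}$ such that the pullback of $\gamma-\gamma'$ to $E^r_Y$ extends to a class in $A^i(X)$ restricting to
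zero on every component of $X\setminus E^r_Y$.
\end{proposition}

\begin{proof}
Fix a cusp. Let $\widetilde M$ be the $\Lambda$-module of affine functions spanned by $1,m_1,\dots,m_r$, and let
$M=\widetilde M/\Lambda$. For a simplex $\sigma$, let $\mathcal S(\sigma)$ be the Stanley--Reisner ring over
$\Lambda$ of the closed star of $\sigma$, with a generator $\epsilon_v$ for each vertex $v$. Let
$\mathcal A(\sigma)=A(D_\sigma)$. These are the stalks of $\Gamma$-equivariant constructible sheaves of graded
rings on $\mathbb R^r$.

Map $\widetilde M$ to $\mathcal S^1$ by $m\mapsto\sum m(v)\epsilon_v$. A basis of $\widetilde M$ is a regular
sequence in $\mathcal S(\sigma)$, with quotient $\mathcal A(\sigma)$. Indeed, by unimodularity part of a basis
eliminates the $\epsilon_v$ with $v\in\sigma$. What remains is the usual presentation of the Chow ring of a smooth
projective toric variety \cite[\S10]{Dan78}. We obtain a Koszul resolution
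$$
0\to\ext^i\widetilde M\to\ext^{i-1}\widetilde M\otimes\mathcal S^1\to\dots\to\mathcal S^i\to\mathcal A^i\to0.
$$
For $j>0$, decompose $\mathcal S^j$ by monomials. It is then a locally finite sum of constant sheaves on closed
stars, which are contractible, and $\Gamma$ permutes the summands freely. So the middle terms have no higher
equivariant cohomology, and
\begin{equation}\label{coker}
H^0(\mathcal A^i)^\Gamma\big/H^0(\mathcal S^i)^\Gamma=H^i(\Gamma,\ext^i\widetilde M).
\end{equation}

Restriction to the strata now defines $\trop:A^i(X)\to H^i(\Gamma,\ext^i\widetilde M)$. This map is
multiplicative, since it is induced by the map of differential graded algebras
$\ext\widetilde M\otimes\mathcal S\to\ext\widetilde M$. The invariant sections of $\mathcal S^i$ are the degree $i$
polynomials in the components of the fiber. Hence a class killed by $\trop$ can be changed by a class supported on
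the fiber so as to restrict to zero on each component.

Identify $H^a(\Gamma,\Lambda)$ with $\ext^aM$. From $0\to\ext^{i-1}M\to\ext^i\widetilde M\to\ext^iM\to0$ we get
an exact sequence
$$
\ext^iM\otimes\ext^{i-1}M\to H^i(\Gamma,\ext^i\widetilde M)\to\ext^iM\otimes\ext^iM
\to\ext^{i+1}M\otimes\ext^{i-1}M.
$$
Inversion acts by $-1$ on the first term. So the inversion-invariant part of the second term injects into the
kernel of the last map. Up to a unit, that map is the raising operator of $\SL_2$ on the weight zero part of
$\ext^{2i}(M\oplus M)$. Its kernel therefore consists of $\SL_2$-invariants.

These invariants are polynomials in the elements $(m_a-m_b)\otimes(m_a-m_b)$. To see this, write
$\ext(M\oplus M)=(\ext W)^{\otimes r}$, with $W$ the standard representation. The factors $\ext^2W$ are spanned by
the $m_a\otimes m_a$. The invariants in a tensor power of $W$ are spanned, even over $\Z$, by products of
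alternating tensors \cite{DP76}.

Let $\overline\Delta_{ab}$ be the pullback of the zero section under $x_a-x_b:X\to\overline E$. For $r=1$, the
group \eqref{coker} is $M\otimes M\cong\Lambda$, generated by the zero section. The map $m_a-m_b$ is simplicial, so
by functoriality $\trop(\overline\Delta_{ab})$ maps to a unit times $(m_a-m_b)\otimes(m_a-m_b)$.

Finally, extend $\gamma$ to $X$ and average over $\GL_2(\Z/N)$. By the above, subtracting a polynomial in the
$\overline\Delta_{ab}$ makes $\trop$ vanish at our cusp. The resulting class is invariant, so $\trop$ vanishes at
every cusp.
\end{proof}

\section{Aside: Jets on the cone over a cubic}\label{jets}
We use derived zero loci to keep track of virtual classes, which we denote by square brackets. A quasi-smooth
representable morphism $g$ has a virtual pullback $g^!$ on Chow groups. It commutes with proper pushforward and
Chern classes, and is compatible with base change and composition \cite{Man12, Kha19}. In particular, it takes the
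class of a quasi-smooth stack over the target to the class of its derived preimage.

Let $E\subset\mathbb P^2_B$ be the Weierstrass curve, with equation $F$. Fix $e\geq1$ and put
$R=k[t]/(t^{3e+1})$. Consider the triples $s=\sum s_jt^j\in R^3$ whose order of vanishing is at most $e$. Let
$\mathfrak J$ be the stack quotient of this space, over $B$, by the units of $R$ and the changes of the coordinate
$t$. A line bundle $L$ with three sections on a smooth pointed curve $(C,x)$ defines a point of $\mathfrak J$, as
long as the order at $x$ is at most $e$. We write $\xi=c_1(L|_x)$ and $\psi=c_1(T_x^*C)$.

\begin{definition}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For $0\leq a\leq e$, let $\X_a$ be the derived zero locus of $F(s)\in t^{3a}R$ in the substack
$\{t^a\mid s\}$ of $\mathfrak J$.
\item For $y\in E$, let $\ell_y\subset\mathbb A^3$ be the corresponding line. Let $\mathfrak L$ be the derived zero
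locus of $F(s)\in tR$ in the substack $\{s_0\in\ell_y\}$ of $\mathfrak J\times_BE$.
\item For a point $s$ of $\X_0$, let $\nu(s)\in E$ be the direction of its first nonzero coefficient.
\end{enumerate}
\end{definition}

\begin{observation}\label{strata}
All the $\X_a$, and also $\mathfrak L$, have virtual dimension $\dim\mathfrak J-(3e+1)$. The support of $\X_a$ is
the part of $\X_0$ where the order is at least $a$. The open part of $\X_a$ where the order equals $a$ is smooth of
the expected dimension. Before taking the quotient, it is a tower of affine bundles over the punctured cone over
$E$. So its Chow ring is $\CH(E)[\psi]$.
\end{observation}

\begin{lemma}\label{direction}
The graph of $\nu$ is closed in $\X_0\times_BE$.
\end{lemma}

\begin{proof}
The graph is constructible, so we check that it is closed under specialization. Take a point $s$ over a discrete
valuation ring, with generic order $a$ and special order $b\leq e$. Between $a$ and $b$, all edges of the Newton
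polygon of $s$ have negative slope. Consider an edge of slope $-\rho$. After extending the ring, multiply $t$ by an
element of valuation $\rho$, and rescale $s$ to be primitive. The reduction $\bar s$ consists of the terms on this
edge, so it has degree at most $e$.

The polynomial $F(\bar s)$ has degree at most $3e$ and is divisible by $t^{3e+1}$, so it is zero. Thus $\bar s$
defines a map from $\mathbb P^1$ to a smooth cubic, which must be constant. The coefficients at the two ends of the
edge therefore specialize to the same point of $\mathbb P^2$. Following the edges from $a$ to $b$ proves the lemma.
\end{proof}

A finite morphism that is bijective on points with values in every field induces an isomorphism on Chow groups, and
so does any base change of it. Applied to the graph of $\nu$, this lets us intersect cycles on $\X_0$ with divisors
pulled back along $\nu$.

Put $\theta=z\,d/dz$, and define $I_0,I_1$ by
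$$
I(\eta,z)=\sum_{c\geq0}z^c\,\frac{\prod_{j=1}^{3c}(3\eta+j)}{\prod_{j=1}^c(\eta+j)^3}\equiv I_0(z)+\eta I_1(z)
\pmod{\eta^2}.
$$
Set $Q=z\exp(I_1/I_0)$ and
$$
\sum g_az^a=\frac1{I_0},\qquad U=\sum u_az^a=\theta\log Q,\qquad\sum v_az^a=-\frac{\theta I_0}{3I_0}.
$$

\begin{proposition}\label{local}
In $A_*(\X_0)$ and $A_*(\X_0\times_BE)$ respectively, we have
\begin{align}
\tfrac13\xi\cap[\X_0]&=\sum_{a=0}^e\bigl(u_a\,o(\nu)+v_a\psi\bigr)\cap[\X_a],\label{xi}\\
[\mathfrak L]&=\bigl(\tfrac13\xi+o(y)\bigr)\cap[\X_0\times_BE]+\sum_{a=0}^eg_a\,P(\nu,y)\cap[\X_a\times_BE].
\label{line}
\end{align}
\end{proposition}

\begin{proof}
Apply excision to the strata of Observation \ref{strata}, in increasing order. This gives
$[\mathfrak L]=\sum_a\delta_a\cap[\X_a\times_BE]$ for some divisor classes $\delta_a\in A(E\times_BE)[\psi]$. By
Lemma \ref{pic}, these lie in the free module on $P(\nu,y)$, $o(\nu)$, $o(y)$ and $\psi$. We may therefore compute
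them with rational coefficients and with $\psi$ inverted.

Restrict the group defining $\mathfrak J$ to its maximal torus. For $b\leq e$, let $\iota_b$ be the inclusion of the
locus $s=t^bs_b$. On this locus $\X_0$ cuts out $E\times B\mathbb G_m$, and $\xi=3o(\nu)-b\psi$. Clearly
$\iota_b^![\X_a]=0$ for $a>b$. For $a\leq b$, all the equations of $\X_a$ vanish identically on the locus, except for
the coefficient of $t^{3b}$ in $F(s)$. The excess intersection formula gives
$$
\iota_b^![\X_a]=\prod_{0\leq j<a}(\xi+j\psi)^3\prod_{3a\leq j\leq3e,\ j\neq3b}(3\xi+j\psi).
$$
Hence $\iota_b^![\X_a]/\iota_b^![\X_b]$ is the coefficient of $z^{b-a}$ in $I=I(-3o(\nu)/\psi,z)$.

In the same way, $\iota_0^![\mathfrak L]=[\nu=y]\cdot\iota_0^![\X_0]$. For $b>0$, passing from $\X_0$ to $\mathfrak L$
replaces the factor $3\xi$ by $c_2(L|_x\otimes\mathcal O^3/\ell_y)=\xi^2+3\xi\,o(y)$. So
$\iota_b^![\mathfrak L]=(\frac13\xi+o(y))\,\iota_b^![\X_0]$. Together, these equations say
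$$
\Bigl(\sum\delta_az^a\Bigr)I\equiv P(\nu,y)+\bigl(o(y)+o(\nu)-\tfrac13\psi\theta\bigr)I\pmod{z^{e+1}}.
$$
Divide by $I$ and use $o(\nu)^2=o(\nu)P(\nu,y)=0$. We find
$$
\sum\delta_az^a\equiv\frac{P(\nu,y)}{I_0}+o(y)+U\,o(\nu)-\frac{\theta I_0}{3I_0}\psi.
$$
The same argument applies to $\frac13\xi\cap[\X_0]$, with right-hand side $(o(\nu)-\frac13\psi\theta)I$. This gives
\eqref{xi}, and then \eqref{line} follows.
\end{proof}

\section{The $\mg{1,n}$ case for arbitrary $n$}\label{global}
We compute one class on a space of quasimaps in two ways. The first computation shows that it vanishes, and the
second expresses it in terms of isogenies.

\subsection{Relations among isogenies}\label{relations}
Let $C\to B'$ be a second copy of $E\to B$.

\begin{definition}
For $e\geq0$, let $\QQ_e$ be the derived scheme over $B'\times B$ of pairs $(L,s)$, where $L$ is a line bundle of
degree $e$ on $C$, and $s\in H^0(L)^3$ is nonzero with $F(s)=0$. It is open in the derived stack of maps from $C$ to
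$[\{F=0\}/\mathbb G_m]$. For $e<0$ we take $\QQ_e$ to be empty.
\end{definition}

The relative tangent complex of $\QQ_e$ is $R\Gamma(C,\mathcal T)$, where
$$
\mathcal T=\bigl[\mathcal O\to L^{\oplus3}\xrightarrow{dF(s)}L^{\otimes3}\bigr]
$$
is placed in degrees $-1,0,1$. Since $E$ is smooth, the cokernel of $dF(s)$ has finite support. Hence
$H^2(C,\mathcal T(-D))=0$ for every divisor $D$. In particular, $\QQ_e$ is quasi-smooth of virtual relative dimension
zero.

Let $\Map_d$ be the scheme over $B'\times B$ of maps $f:C\to E$ of degree $d\geq0$. For $d\geq1$ we can write
$f=\phi+f(0)$ with $\phi\in\HH_d$, so $\Map_d$ has pure dimension $\dim(B'\times B)$. Multiplying a map by the equation
of an effective divisor gives a finite morphism
$$
\coprod_{3d\leq e}\Map_d\times_{B'}\Sym^{e-3d}C\to\QQ_e,
$$
which is bijective on points with values in every field. We transfer $[\QQ_e]$ to the source of this morphism, and let
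$\mu_{e,d}$ be its pushforward to $\Map_d$.

\begin{lemma}\label{evaluation}
Let $T$ be a smooth variety over $B'$, with disjoint sections $x_0,\dots,x_r$ of $C_T$. For $e\geq1$, taking jets at
these sections defines a quasi-smooth morphism
$$
\ev:\QQ_e\times_{B'}T\to\X_0\times_B\dots\times_B\X_0.
$$
The derived preimage of $\X_{a_0}\times_B\dots\times_B\X_{a_r}$ is $\QQ_{e-\sum a_j}\times_{B'}T$, embedded by multiplying
$s$ by the equation of $\sum a_jx_j$. This embedding does not change $f$, and $\nu$ on the $j$-th factor pulls back to
$f(x_j)$.
\end{lemma}

\begin{proof}
Let $D=(3e+1)\sum x_j$. Restriction of maps from $C$ to $D$ has relative tangent complex $R\Gamma(C,\mathcal T(-D))$, so
it is quasi-smooth. The stack of maps from $D$ is smooth over the product of the $\X_0$, because $T$ is smooth. This
proves the first claim.

Put $D'=\sum a_jx_j$. Since derived fiber products commute with one another, the preimage is cut out by the map
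$F:R\Gamma(L(-D'))^3\to R\Gamma(L^{\otimes3}(-3D'))$. This is the definition of $\QQ_{e-\sum a_j}$, applied to $L(-D')$.
The last assertion follows from the definitions of $f$ and $\nu$.
\end{proof}

Note that $\ev^*\psi=0$, because $\omega_{C/B'}$ is trivial.

\begin{lemma}\label{multiplicity}
For $d\geq1$ we have $\sum_e\mu_{e,d}z^e=Q^{3d}[\Map_d]$.
\end{lemma}

\begin{proof}
The $\mu_{e,d}$ are cycles of top dimension on $\Map_d$, so they lie in a torsion-free group. The scheme $\Map_d$ is open
in the truncation of $\QQ_{3d}$ and has the expected dimension, so $\mu_{3d,d}=[\Map_d]$.

Use Lemma \ref{evaluation} with one section and $T=C$. Pull back \eqref{xi}, and push forward to $\Map_d$. On the fibers of
$C$, the class $\xi$ has degree $e$ and $o(f(x))$ has degree $d$. Therefore $e\,\mu_{e,d}=3d\sum_au_a\,\mu_{e-a,d}$. This is
the differential equation $\theta\mu=3dU\mu$, whose only solution with leading term $z^{3d}$ is $Q^{3d}$.
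\end{proof}

Now let $r\geq1$ and $S=\mg{1,r+1}\times_{\mg{1,1}}B'$, with its sections $x_0=0,x_1,\dots,x_r$. Write $y_1,\dots,y_r$ for the
coordinates on the fiber power $E^r$. Let $K_d\in A^{r+1}(S\times E^r)$ be the pushforward of $\prod_jP(\phi x_j,y_j)$ from
the base change of $\HH_d$.

\begin{proposition}\label{polynomial}
The series $UI_0^{-r}\sum_{d\geq1}K_dQ^{3d}$ is a polynomial in $z$.
\end{proposition}

\begin{proof}
Let $e>r$. Over $S\times E^r$, let $\mathfrak Z$ be the derived preimage under $\ev$ of
$\X_0\times_B\mathfrak L\times_B\dots\times_B\mathfrak L$. Let $\xi_0$ be $\xi$ on the first factor. Push
$\frac13\xi_0\cap[\mathfrak Z]$ forward to $S\times E^r$, and let $c_e$ be the part of the result that is odd in every $y_j$.

We first show that $c_e=0$. Let $L$ be a Poincar\'e bundle over $\Pic^e(C)$ and put $D=x_1+\dots+x_r$. As $e>r$, we have
$H^1(L(-D))=0$. So the kernels of
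$$
H^0(L)^3\to\bigoplus_{j=1}^rL|_{x_j}\otimes\mathcal O^3/\ell_{y_j}
$$
form a vector bundle $\mathcal W$. Then $\mathfrak Z$ is the derived zero locus in $\mathbb P(\mathcal W)$ of a section of the
vector bundle $H^0(L^{\otimes3}(-D))\otimes\mathcal O(3)$. The pushforward of $\xi_0\cap[\mathfrak Z]$ is thus computed from
Chern classes that involve $y_j$ only through $c_1(\ell_{y_j})=-3o(y_j)$. It is even in $y_j$, so $c_e=0$.

Next take the exterior product, over the smooth scheme $B$, of \eqref{xi} and $r$ copies of \eqref{line}. Pull it back using
Lemma \ref{evaluation}. In each copy of \eqref{line}, only the terms containing $P$ are odd in $y_j$. Hence $c_e$ is the
pushforward of
$$
\sum_{d\geq0}\ \sum_{a_0,\dots,a_r}u_{a_0}g_{a_1}\cdots g_{a_r}\;o(f(0))\prod_{j=1}^rP(f(x_j),y_j)\cap\mu_{e-\sum a_j,\,d}.
$$
The terms with $d=0$ vanish, since then $f$ is constant and $o(f)P(f,y_1)=0$. For $d\geq1$, the factor $o(f(0))$ cuts $\Map_d$
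down to $\HH_d$. By Lemma \ref{multiplicity}, $c_e$ is the coefficient of $z^e$ in the series of the statement.
\end{proof}

\begin{corollary}\label{kernel}
Let $b_d\in\Lambda$ be almost all zero, and suppose $\sum b_dT_d$ annihilates the cusp forms of weight $w$. Then
$\sum b_dK_d=0$.
\end{corollary}

\begin{proof}
By Propositions \ref{polynomial} and \ref{modular}, the $K_d$ are the Fourier coefficients of a cusp form of weight $w$ with
values in $A(S\times E^r)$. Every cusp form $f$ satisfies $\sum b_da_d(f)=a_1(\sum b_dT_df)=0$.
\end{proof}

\subsection{The Hecke action}
\begin{proof}[Proof of Theorem \ref{structure}]
The decomposition is Proposition \ref{decomposition}. In view of \eqref{hecke}, it remains to show that an operator
$\sum b_dT_d$ as in Corollary \ref{kernel} kills $N_w$. By a transfer argument we may adjoin the $N$-th roots of unity to $k$,
since this extension has degree at most two.

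View $K_d$ as a class on $S\times\E^r$. As a correspondence it sends $\gamma$ to $(T_d\gamma^{\mathrm{odd}})|_S$, where
$\gamma^{\mathrm{odd}}$ is the projection of $\gamma$ to $H_r$. Pull $K_d$ back to $S\times E^r_Y$. It is pushed forward from a
scheme that is proper over $S$, so it also defines a class $\overline K_d$ on $S\times X$. By Corollary \ref{kernel} and excision,
$\overline K=\sum b_d\overline K_d$ is a sum of classes supported on the $S\times D$, where $D$ runs over the components of
$X\setminus E^r_Y$.

Let $\gamma\in H_r$ be homogeneous and nonzero, hence of positive degree. Choose $\gamma'$ and an extension $\overline\gamma$ of
$\gamma-\gamma'$ as in Proposition \ref{cusp}. The projection formula gives $\overline K\cdot\overline\gamma=0$. Push forward to
$S$ and divide by the degree of $Y$ to get
$$
\sum b_d\,T_d(\gamma-\gamma')^{\mathrm{odd}}\big|_S=0.
$$
The group $A(S)=A(\mg{1,r+1})$ contains $N_w$, and $(\gamma')^{\mathrm{odd}}$ is zero in $N_w$, both by Proposition
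\ref{decomposition}. Hence $\sum b_dT_d\gamma=0$ in $N_w$.
\end{proof}

\subsection{The upper bound over finite fields}
\begin{lemma}\label{zero cycles}
If $k$ is finite and $n\geq5$, then $\CH^i(\mg{1,n})=0$ for $i\geq n$.
\end{lemma}

\begin{proof}
In this range $\mg{1,n}$ is a variety of dimension $n$. A closed point is the image of a rational point of $E^{n-1}$, for an
elliptic curve $E$ over a finite field. The Albanese map of $E^{n-1}$ is injective on zero-cycles of degree zero \cite{KS83}. So
the point is equivalent to a cycle on the coordinate axes, and these miss $\mg{1,n}$.
\end{proof}

\begin{proposition}\label{frobenius}
If $k=\F_q$ and $w\geq3$, then $D^i_w(q)$ kills the degree $i$ part of $N_w$.
\end{proposition}

\begin{proof}
Let $\Phi$ be the base change to $\F_q$ of the Frobenius of $\E^r_{\F_p}$. Then $\Phi^*\Phi_*=\Phi_*\Phi^*=p^{w-1}$. In
codimension $i$ we have $(\Phi^*)^m=q^i$ and $(\Phi_*)^m=q^{w-1-i}$. These identities may be checked on subvarieties of $E^r_Y$.

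In characteristic $p$, the stack $\HH_p$ has two components, both of multiplicity one \cite[Ch.~13]{KM85}. They parametrize
Frobenius and Verschiebung. The first contributes $\Phi^*$ to $T_p$. The second contributes $\Phi_*$, since $\hat\phi^*=\phi_*$ on
odd classes. So $T_p=\Phi^*+\Phi_*$ on $H_r$.

Let $\Psi$ be the integer polynomial with $\Psi(\alpha+\beta)=\alpha^m+\beta^m$ whenever $\alpha\beta=p^{w-1}$. Then $\Psi(T_p)$
acts in degree $i$ as the scalar $q^i+q^{w-1-i}$. By Theorem \ref{structure}, on $N_w$ it also satisfies its characteristic
polynomial on cusp forms. The value of that polynomial at this scalar is $D^i_w(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
If $N_w\neq0$ with $w\geq3$, then $w\geq12$, and by Lemma \ref{zero cycles} $N_w$ vanishes in degrees $i>w-2$. Thus Propositions
\ref{decomposition} and \ref{frobenius} give the assertion after inverting $6$, in every degree $i\geq1$.

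We check that one power of $6$ suffices for all classes $\gamma$. The argument used $1/6$ in three ways. The first was in finitely
many identities between cycle classes not depending on $\gamma$: those for $\lambda_1$, $o$ and $P$, and one instance of
Corollary \ref{kernel} for each $w$. The second was in transfers and averages of bounded degree. The third was in Proposition
\ref{cusp}. There \eqref{coker} also holds over $\Z$, so the obstruction lies in a fixed finitely generated group. Each step is
therefore valid integrally after multiplication by a power of $6$ independent of $\gamma$.
\end{proof}

\subsection{Degree two}
In this subsection no prime is inverted.

\begin{lemma}\label{five}
Over any field, $\CH^2(\mg{1,5})=0$.
\end{lemma}

\begin{proof}
Embed a five-pointed curve in the plane by $\mathcal O(x_1+x_2+x_3+x_4-x_0)$. No three of $x_1,\dots,x_4$ are collinear, as the
remaining one would then equal $x_0$. So a unique projective transformation takes them to the standard frame. Conversely, a smooth
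cubic through this frame determines $x_0$. Both constructions work in families, so $\mg{1,5}$ is the locus of smooth curves in the
$\mathbb P^5$ of cubics through four points. Its complement contains a linear $\mathbb P^3$, namely the cubics containing the line
through $x_1$ and $x_2$.
\end{proof}

\begin{proposition}\label{torsion free}
Over a perfect field, $\CH^2(\mg{1,n})$ is torsion-free for every $n\geq5$.
\end{proposition}

\begin{proof}
Let $\pi_a$ be the endomorphism of $\E^r$ that sets $x_a$ to zero. The $\pi_a^*$ are commuting idempotents. Let $G_r$ be the image of
$\kappa=\prod_{a=1}^r(1-\pi_a^*)$ on $\CH^2(\E^r)$. Then
$$
\CH^2(\E^{n-1})=\bigoplus_{J\subseteq\{1,\dots,n-1\}}G_{|J|}.
$$
The summands with $|J|\leq4$ vanish on $\mg{1,n}$ by Lemma \ref{five}. By Lemma \ref{pic}, they contain all the relations
\eqref{excision} of degree two. So it suffices to prove that $G_r$ is torsion-free for $r\geq5$.

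Using an approximation as in \cite{EG98}, replace $\E^r$ by the $r$-th power $\rho:Z\to T$ of an elliptic curve over a smooth variety.
For a prime $\ell$, the group $\CH^2(Z)[\ell]$ is a quotient of the motivic cohomology group $H^3(Z,\Z/\ell(2))$. We show that $\kappa$
kills the latter. Since $\kappa$ is idempotent, this may be checked on the graded pieces of a finite filtration.

Suppose $\ell$ is invertible in $k$. By the Merkurjev--Suslin theorem \cite{MS82}, our group injects into
$H^3_{\text{\'et}}(Z,\mu_\ell^{\otimes2})$. By the K\"unneth formula, $\kappa$ kills $R^j\rho_*\mu_\ell^{\otimes2}$ for $j<r$. The Leray
spectral sequence finishes this case.

Suppose $\ell$ is the characteristic. By \cite{GL00}, our group is $H^1_{\mathrm{Zar}}(Z,\Omega^2_{\log})$, which injects into
$H^1_{\text{\'et}}(Z,\Omega^2_{\log})$. There are exact sequences of \'etale sheaves
$$
0\to\Omega^2_{\log}\to\Omega^2_{\mathrm{closed}}\to\Omega^2\to0,\qquad0\to\Omega^2_{\mathrm{closed}}\to\Omega^2\to\Omega^3.
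$$
So the \'etale group is built from subquotients of $H^0(\Omega^2)$, $H^0(\Omega^3)$ and $H^1(\Omega^2)$. Now $\kappa$ kills
$R^a\rho_*\Omega^b_{Z/T}$ for $a+b<r$, again by the K\"unneth formula. Hence it kills these three groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Every cycle over $k$ is defined over a finite subfield. So all classes of positive degree are torsion, by Propositions
\ref{decomposition} and \ref{frobenius}. Proposition \ref{torsion free} then gives $\CH^2(\mg{1,n})=0$. Lemma \ref{pic} gives degree
one, and Lemma \ref{zero cycles} gives the degrees $i\geq n$.
\end{proof}

\subsection{The lower bound over finite fields}
Let $w=2i$ and $\ell$ be as in Theorem \ref{main}(c). Let $V$ be the $\Z_\ell$-sheaf on $\mg{1,1}$ with fibers $H^1(E,\Z_\ell)$. Put
$\mathbb L=\Sym^rV(i-1)$ and $\mathbb L_1=\mathbb L/\ell$. Since $10\leq r<\ell$, the sheaf $\mathbb L_1$ is self-dual. As a
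representation of $\SL_2(\F_\ell)$ it is irreducible and not isomorphic to $\mathfrak{sl}_2$. Cohomology of $\mg{1,1}$ with these
coefficients is computed on $Y$ by taking invariants.

The odd part of the cohomology of $\E^r$ is the cohomology of $V^{\otimes r}[-r]$. The class of $P$ is the alternating tensor, which
vanishes in $\Sym^2V(1)$. So the cycle class induces a map
$$
\mathrm{cl}:N_w^i\otimes\Z_\ell\to H^2(\mg{1,1},\mathbb L(1)).
$$

\begin{proposition}\label{surjective}
The map $\mathrm{cl}$ is surjective.
\end{proposition}

\begin{proof}
As $Y$ is an affine curve, the target modulo $\ell$ is $H^2(\mg{1,1},\mathbb L_1(1))$. This is dual to $H^1_c(\mg{1,1},\mathbb L_1)$. By
Nakayama's lemma, it suffices to show that each nonzero $c$ in the latter group pairs nontrivially with some cycle.

We may view $c$ as a Frobenius-invariant class over $\overline\F_q$. There the kernel of $H^1_c\to H^1$ is the space $\F_\ell(i-1)$ of
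inertia invariants at the cusp. It has no Frobenius invariants, as $\ell\nmid q^{i-1}-1$. Hence $c$ defines a cocycle on the fundamental
group of a component of $Y$, whose class is geometrically nontrivial and is trivial on inertia.

The geometric monodromy on $E[\ell^2]$ is $\SL_2(\Z/\ell^2)$ \cite[Ch.~10]{KM85}. Let $\Pi$ be the subgroup of the geometric fundamental
group acting trivially on $E[\ell]$. Then $c|_\Pi\neq0$. Otherwise the geometric class of $c$ would come from $\SL_2(\F_\ell)$ and be
trivial on the image of inertia, a Sylow $\ell$-subgroup, and so it would be zero.

We thus have equivariant surjections from $\Pi$ onto $\mathbb L_1$ and onto $\mathfrak{sl}_2(\F_\ell)$. These are non-isomorphic
irreducible representations, so $\Pi$ surjects onto their product. Identify $\mathfrak{sl}_2(\F_\ell)$ with $\Sym^2V(1)/\ell$. We can then
choose $\sigma\in\Pi$ acting on $E[\ell^2]$ as $1+\ell\zeta$, with $\langle c(\sigma),\zeta^{r/2}\rangle\neq0$.

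By Chebotarev's theorem, some closed point $y\in Y$ has a Frobenius element that agrees with $\sigma$ on $E[\ell^2]$ and under $c$. The
Frobenius endomorphism of $E_y$ is then $1+\ell\phi$, where $\phi$ is an endomorphism acting on $E_y[\ell]$ as $\zeta$. Push the class
$$
\prod_{j=1}^{r/2}P(\phi x_{2j-1},x_{2j})
$$
forward from $E_y^r$ to $\E^r$. It has codimension $i$ and lies in $H_r$. Modulo $\ell$ and up to a unit, its cycle class is the Gysin
image of $\zeta^{r/2}$ at $y$. So its pairing with $c$ is a unit times $\langle c(\sigma),\zeta^{r/2}\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Let $H$ be the first cohomology group of $\Sym^rV$ over $\overline\F_q$. It is torsion-free, since $\mathbb L_1$ has no invariants. The
target of $\mathrm{cl}$ is $H/(\mathrm{Frob}-q^i)$. By \cite{Del71}, the eigenvalues of Frobenius on $H$ are the $\alpha_f^m$ and
$\beta_f^m$, together with the Eisenstein eigenvalue $q^{w-1}$. So the order of the target is the $\ell$-part of $(q^{i-1}-1)D^i_w(q)$,
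and the first factor is prime to $\ell$.

Suppose $w=12$. We have $q^5\not\equiv1$ and $q\not\equiv1\pmod\ell$, so at most one of the three eigenvalues is congruent to $q^6$. The
target is therefore cyclic. Now apply Propositions \ref{decomposition} and \ref{surjective}.
\end{proof}

\begin{note}
For the example in the introduction, $\tau(5)=4830$ gives $D^6_{12}(5)=2^5\cdot3\cdot5\cdot29$, while $5^5-1=2^2\cdot11\cdot71$.
\end{note}

\appendix
\section{A criterion for modularity}
Here we convert the polynomiality in Proposition \ref{polynomial} into modularity. The coefficients are allowed to have torsion.

\begin{proposition}\label{modular}
Let $M$ be a $\Lambda$-module, and let $\Theta$ be a power series with coefficients in $M$ and no constant term. Suppose that
$UI_0^{2-w}\Theta(Q^3)$ is a polynomial in $z$. Then $\Theta\in S_w\otimes_\Lambda M$, where $S_w$ is the module of cusp forms of weight $w$
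for $\SL_2(\Z)$ with coefficients in $\Lambda$.
\end{proposition}

\begin{proof}
The functions $I_0$ and $I_0\log z+I_1$ are killed by $\theta^2-3z(3\theta+1)(3\theta+2)$. Their Wronskian gives $U^{-1}=(1-27z)I_0^2$.

Let $a,b,c$ be the cubic theta functions of \cite{BB91, BBG95}, so that $a(Q)=\sum_{j,l\in\Z}Q^{j^2+jl+l^2}$. Put $X=a(Q^3)$ and
$Y=c(Q^3)\in3Q+Q^4\Z[[Q^3]]$. The inversion formula and the identities of those papers give
\begin{gather*}
I_0=a(Q)=X+2Y,\qquad b(Q)=X-Y,\qquad1-27z=b(Q)^3/a(Q)^3,\\
E_4(Q^3)=X^4+8XY^3,\qquad E_6(Q^3)=X^6-20X^3Y^3-8Y^6,
\end{gather*}
where $E_4,E_6$ are the Eisenstein series. The hypothesis therefore gives a polynomial $G$ over $M$ with
\begin{equation}\label{rational}
\Theta(Q^3)=(X+2Y)^w\,G\left(\frac{(X-Y)^3}{(X+2Y)^3}\right).
\end{equation}

We may extend scalars to $\Lambda[\omega]$, with $\omega$ a primitive cube root of unity, since $\Lambda$ is a direct summand of it. Expand
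$h=\Theta(Q^3)/X^w$ in the parameter $u=Y/X$. By \eqref{rational}, for large $j$ the series $(1+2u)^jh$ is a polynomial of degree at most
$w+j$. But $h$ is a series in $u^3$, so $(1+2\omega u)^jh$ is a polynomial too. The elements $1+2u$ and $1+2\omega u$ generate the unit ideal
of $\Lambda[\omega][u]$. Hence $h$ is a polynomial, of degree at most $w$.

Thus $\Theta(Q^3)$ is a homogeneous polynomial of degree $w$ in $X$ and $Y$. It is invariant under the reflection $Y\mapsto\omega Y$. By
\eqref{rational}, it is also invariant under the reflection that fixes $X+2Y$ and multiplies $X-Y$ by $\omega$. These two reflections generate
the group $G_4$ of \cite{ST54}. It has order $24$, and its complex invariants are the polynomials in the above expressions for $E_4$ and $E_6$.

Since $24$ is invertible, taking invariants commutes with tensoring with $M$. So $\Theta$ is an $M$-linear combination of modular forms of
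weight $w$ with coefficients in $\Lambda$. If there are any nonzero such forms, their constant term map to $\Lambda$ is split surjective with
kernel $S_w$. The result follows.
\end{proof}

\end{document}
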